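\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\lda}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
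\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\pts}{\mathrm{pts}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{\underline{Step #1.} #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\title[Junctions in the sextic Landau-de Gennes model]{Landau-de Gennes model with sextic potentials: universal bounds and classification of junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

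\begin{abstract}
We consider local minimizers of the three-dimensional Landau-de Gennes energy with any sextic potential whose ground states are biaxial. As the elastic constant vanishes, their energy is known to concentrate on a network of segments, provided that the minimizers are uniformly bounded and have logarithmic energy. We show that both hypotheses hold automatically in the interior, and that the local number of segments has a universal bound. We then find all possible junctions of the network, and show that each of them, with any admissible angles, is produced by global minimizers. For the potential of Wang and Zhang, every junction consists of exactly four segments of equal density, and every balanced quadruple of directions occurs. Triple junctions occur if and only if $\tr\Q^3\neq0$ on the vacuum manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

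\subsection{Background and main results}
In a nematic liquid crystal the molecules have preferred orientations but no positional order. The Landau-de Gennes theory records these orientations by a map with values in the space $\Ss_0$ of real symmetric traceless $3\times3$ matrices. A matrix in $\Ss_0$ is called biaxial if its eigenvalues are distinct. The usual quartic bulk density has uniaxial ground states, and biaxial ones call for terms of degree six. For an open set $\om\subset\R^3$, we therefore consider
\begin{equation}\label{energy}
E_\va(\Q,\om)=\int_\om e_\va(\Q)\ud x,\qquad e_\va(\Q)=\frac12|\na\Q|^2+\frac1{\va^2}f_b(\Q),
\end{equation}
where
\begin{align*}
f_b(\Q)&=a_1-\frac{a_2}{2}\tr\Q^2+\frac{a_3}{3}\tr\Q^3+\frac{a_4}{4}(\tr\Q^2)^2\\
&\qquad+\frac{a_5}{5}(\tr\Q^2)(\tr\Q^3)+\frac{a_6}{6}(\tr\Q^2)^3+\frac{a_6'}{6}(\tr\Q^3)^2
\end{align*}
and $a_1$ is fixed by $\min f_b=0$. Our only assumption on the coefficients is
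\begin{equation}\label{B}
a_6,a_6'>0,\quad\text{and every matrix in }\cN:=f_b^{-1}(0)\text{ is biaxial.}
\end{equation}

\begin{defn}[Minimizers]
A map $\Q\in H^1_{\loc}(\om,\Ss_0)$ is a \emph{local minimizer} of \eqref{energy} if, on each ball $B\subset\subset\om$, it has the least energy among maps with the same trace on $\pa B$. A \emph{global minimizer} has the least energy in $\om$ for a given trace on $\pa\om$.
\end{defn}

For the quartic potential, the limit $\va\to0^+$ was analyzed by Majumdar and Zarnescu \cite{MZ10} and by Nguyen and Zarnescu \cite{NZ13} when the energy stays bounded. Canevari \cite{C17} treated the regime
\begin{equation}\label{old}
E_\va(\Q_\va,\om)\leq M\Big(\log\frac1\va+1\Big),\qquad\|\Q_\va\|_{L^\infty(\om)}\leq M.
\end{equation}
He showed that the measures
\[
\mu_\va:=\frac{e_\va(\Q_\va)}{\log(1/\va)}\ud x
\]
concentrate on a locally finite union of segments, the line defects, and he asked what happens for sextic potentials.

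Wang and Zhang \cite{WZ24} answered this when
\begin{equation}\label{WZ}
a_3=a_5=0,\qquad a_2,a_4,a_6,a_6'>0.
\end{equation}
In this case the ground states have eigenvalues $r_*,0,-r_*$ for some $r_*>0$, and $\pi_1(\cN)$ is the quaternion group $Q_8$. Under \eqref{old}, their main result \cite[Theorem 1.5]{WZ24} gives a stationary network of segments with densities $\kappa_*$ or $2\kappa_*$, where $\kappa_*=\pi r_*^2/2$. Where exactly three segments meet, they must form angles of $2\pi/3$. The theorem gives no bound on the number of segments that can meet at a point, and it does not decide whether any junction occurs.

Much has been added since. Canevari, Fu and Wang \cite{CFW26a} proved concentration on a stationary varifold in all dimensions, for all vacuum manifolds with finite fundamental group, again under \eqref{old}. In \cite{CFW26b} they showed that, for global minimizers with suitable data on a strongly convex domain, the network solves a homotopical Plateau problem. This problem comes from the work of Bulanyi, Van Schaftingen and Van Vaerenbergh \cite{BVV} on $p$-harmonic maps. Uniform $W^{1,p}$ estimates for $p<2$ are proved in \cite{FWW25,CFW26b}, and the absence of point defects in the model of \cite{WZ24} is proved in \cite{FWWZ26}. When $\pi_1(\cN)$ is abelian, Canevari and Orlandi \cite{CO21} describe the limit as a mass-minimizing chain, but this description is not available for $Q_8$. To our knowledge, the following question has remained open.

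\begin{q}\label{question}
Which junctions do the line defects of biaxial minimizers form? Are the hypotheses \eqref{old} needed?
\end{q}

We answer Question \ref{question} for the whole range \eqref{B}. Let $\lda_1,\lda_2,\lda_3$ be the eigenvalues of a ground state. We label them so that $\lda_3$ is the \emph{middle} one and
\[
\al:=\frac\pi2(\lda_2-\lda_3)^2\ \leq\ \beta:=\frac\pi2(\lda_1-\lda_3)^2.
\]
Then $\al=\beta$ if and only if $\tr\Q^3=0$ on $\cN$. Under \eqref{WZ} we have $\al=\beta=\kappa_*$. If one keeps the other coefficients in \eqref{WZ} and lets $a_3$ range over $(0,2a_6'r_*^3/\sqrt3)$, then \eqref{B} holds and $\al/\beta$ takes every value in $(0,1)$.

The free homotopy classes of loops in $\cN$ are the conjugacy classes of $Q_8$. With the identification of Section \ref{secprelim}, they and their costs $\cE^*$ are
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\sg&\rH_0=\{1\}&\rH_1=\{\pm\ii\}&\rH_2=\{\pm\jj\}&\rH_3=\{\pm\kk\}&\rH_4=\{-1\}\\ \hline
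\cE^*(\sg)&0&\al&\beta&\al+\beta&2\al
\end{array}
\end{equation}

Our first theorem removes the hypotheses \eqref{old}.

\begin{thm}\label{bound}
There is $C>0$, depending only on $f_b$, with the following property. If $\Q$ is a local minimizer of \eqref{energy}, $B_{2r}(x_0)\subset\om$ and $0<\va\leq r$, then
\[
\|\Q\|_{L^\infty(B_r(x_0))}\leq C,\qquad E_\va(\Q,B_r(x_0))\leq Cr\Big(\log\frac r\va+1\Big).
\]
\end{thm}

The local models of the defect set are the following.

\begin{defn}[Admissible stars]\label{stars}
A \emph{star} consists of distinct unit vectors $v_1,\dots,v_q\in\R^3$ with classes $\sg_1,\dots,\sg_q$. It is \emph{admissible} if, after relabeling, it has one of these types.
\begin{enumerate}
\item[(J0)] $q=2$, $\sg_1=\sg_2\neq\rH_0$, and $v_1+v_2=0$.
\item[(J1)] $q=4$, all classes are $\rH_1$, and $v_1+v_2+v_3+v_4=0$.
\item[(J2)] $q=4$, the classes are $\rH_1,\rH_1,\rH_2,\rH_2$, and $\al(v_1+v_2)+\beta(v_3+v_4)=0$.
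\item[(J3)] $q=4$, all classes are $\rH_2$, $v_1+v_2+v_3+v_4=0$, and $\beta|v_l+v_m|\leq2\al$ for $l\neq m$.
\item[(J4)] $q=3$, the classes are $\rH_4,\rH_2,\rH_2$, and $2\al v_1+\beta(v_2+v_3)=0$.
\end{enumerate}
\end{defn}

Type (J0) is a straight line, and the other types are junctions. Type (J4) exists exactly when $\al<\beta$. Type (J3) exists exactly when $\beta\leq\sqrt3\,\al$. Indeed, $\sum_lv_l=0$ gives $\sum_{m=2}^4|v_1+v_m|^2=4$, and the three terms are equal for a regular tetrahedron.

\begin{thm}\label{main}
Let $\om\subset\R^3$ be open, let $\va_n\to0^+$, and let $\Q_{\va_n}$ be arbitrary local minimizers of \eqref{energy}. Along a subsequence, $\mu_{\va_n}\rightharpoonup^*\mu_0$ in $(C_c(\om))'$, and $\cS:=\supp\mu_0$ has the following properties.
\begin{enumerate}
\item $\cS$ is a locally finite graph with straight edges, and $\mu_0$ is stationary. In $\om\setminus\cS$, the energies are locally bounded and $\Q_{\va_n}$ converges in $H^1_{\loc}$ to a locally minimizing harmonic map $\Q_0$ into $\cN$.
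\item On each edge, $\mu_0$ has density $\cE^*(\sg)$, where $\sg\neq\rH_0$ is the class of $\Q_0$ around the edge.
\item There is $c_0>0$, depending only on $f_b$, such that $\cS\cap B_{c_0r}(x)$ is a union of at most five segments whenever $B_r(x)\subset\om$.
\item At every point of $\cS$, the directions and classes of the outgoing edges form an admissible star.
\end{enumerate}
\end{thm}

Property (1) is the theorem of \cite{WZ24,CFW26a}, which Theorem \ref{bound} makes unconditional. Versions of (2) appear in \cite{WZ24} and, for global minimizers, in \cite{CFW26b}. The new conclusions are (3) and (4). The next theorem shows that nothing can be removed from the list in (4), and that the logarithm in Theorem \ref{bound} is needed.

\begin{thm}\label{realize}
For every admissible star there are $g_\va\in C^\infty(\pa B_1,\Ss_0)$ such that any global minimizers $\Q_\va$ in $B_1$ with traces $g_\va$ satisfy
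\[
\mu_\va\rightharpoonup^*\sum_{l=1}^q\cE^*(\sg_l)\,\HH^1\llcorner[0,v_l]\quad\text{in }(C(\ol{B_1}))'\quad\text{as }\va\to0^+.
\]
Moreover, every limit map $\Q_0$ has class $\sg_l$ around $[0,v_l]$.
\end{thm}

Taking $\al=\beta$ in these two theorems gives the following sharp form of \cite[Theorem 1.5]{WZ24}.

\begin{cor}
Assume \eqref{WZ}. Every junction of $\cS$ is the endpoint of exactly four segments. Each has density $\kappa_*$, and their directions sum to zero. In particular, the triple junction allowed in \cite{WZ24} never occurs, and a segment of density $2\kappa_*$ never meets a junction. Conversely, any four distinct unit vectors with zero sum are the directions of a junction for some sequence of minimizers.
\end{cor}

The energy growth of entire minimizers is quantized as well.

\begin{cor}\label{entire}
If $\Q$ is a local minimizer of $E_1$ in $\R^3$, then
\[
\lim_{R\to\infty}\frac{E_1(\Q,B_R)}{R\log R}
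\]
exists and belongs to $\{0,2\al,2\beta,4\al,2\al+2\beta,4\beta\}$. It can equal $4\beta$ only if $\beta\leq\sqrt3\,\al$.
\end{cor}

The topological patterns in Definition \ref{stars} are familiar in physics. Type (J2) reflects the obstruction to crossing of Po\'enaru and Toulouse \cite{PT77}. Types (J1) and (J3) reflect the fact that a hedgehog must carry lines in a biaxial medium; see \cite{ACMK}. Junctions with the charges of (J4) have been created in cholesterics \cite{WVBS}. Our results decide which patterns and angles are compatible with energy minimality in the limit. They do not describe the core of a junction at scale $\va$.

\subsection{Main steps of the proof}
Two difficulties have to be overcome.
\begin{enumerate}
\item Stationarity allows arbitrarily many segments at a point, so minimality must be used. Since $Q_8$ is not abelian, an obvious shortening of the network need not be the defect set of any map with the given boundary values.
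\item To produce a junction, we must exclude every competitor, including knotted ones and those lying on the boundary.
\end{enumerate}
The proof has four steps.
\begin{enumerate}
\item[Step 1.] We join a minimizer to a constant across one layer of small cubes, paying one logarithm for each face. This gives Theorem \ref{bound}. The model is the universal bound of Hardt, Kinderlehrer and Lin \cite{HKL88} for sphere-valued minimizers. We use their projection argument, a grid in the manner of Luckhaus \cite{L88}, and the absorption argument of \cite{S96}.
\item[Step 2.] We split the defects into strands of two colors, which record the abelianized charge. The non-abelian obstruction vanishes for every \emph{connected} competitor. Competitors are turned into comparison maps by a tube construction of the kind used in \cite{BVV,CFW26b}.
\item[Step 3.] We test a vertex by splitting it, as is classical for weighted networks \cite{G67}. Two strands of the same color are pulled away while they stay attached to a third one. Summing the resulting inequalities shows that at most four strands meet.
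\item[Step 4.] For the converse, we choose boundary data that force the limit network to be connected. An Euler circuit then gives a sharp lower bound, with equality only for the star.
\end{enumerate}
Apart from textbook material, we use two earlier results. They are stated as Theorems \ref{MRS} and \ref{CFW}.

\subsection{Notations}
\begin{itemize}
\item $C$ and $c$ are positive constants that depend only on $f_b$, unless stated otherwise.
\item $B_r(x)$ is an open ball in $\R^3$, $B_r=B_r(0)$, $\Ss^2=\pa B_1$, and $B^2_r$ is a disk in $\R^2$. The closed segment from $x$ to $y$ is $[x,y]$.
\item On a curve or surface $\Sigma$, the energy $E_\va(\Q,\Sigma)$ is computed with the tangential gradient and the Hausdorff measure of $\Sigma$.
\item Along a sequence $\va_n\to0^+$, we write $\Q_n=\Q_{\va_n}$, $E_n=E_{\va_n}$ and $L_n=\log(1/\va_n)$.
\item $\varrho$ is the nearest point projection onto $\cN$. We fix $\delta_0>0$ such that $\varrho$ is smooth near $\{\dist(\cdot,\cN)\leq\delta_0\}$.
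\end{itemize}

\section{Preliminaries}\label{secprelim}

\subsection{Some properties of \texorpdfstring{$\cN$ and $f_b$}{N and f}}

\begin{lem}\label{potential}
The set $\cN$ is a single $\mathrm{SO}(3)$-orbit, and $D^2f_b$ is positive definite on its normal spaces. We have $f_b\geq c\dist^2(\cdot,\cN)$ on $\Ss_0$, and $f_b(\Q)\leq C(M)\dist^2(\Q,\cN)$ for $|\Q|\leq M$. Finally, there is $M_0>0$ such that
\begin{equation}\label{coercive}
Df_b(\Q):\Q\geq c|\Q|^6\quad\text{for }|\Q|\geq M_0.
\end{equation}
\end{lem}

\begin{proof}
Put $s=\tr\Q^2$ and $t=\tr\Q^3$. Completing the square gives
\[
f_b=\frac{a_6'}6(t-\ell(s))^2+P(s),
\]
where $\ell$ is affine and $P$ is a cubic with leading coefficient $a_6/6$. The fibers of $\Q\mapsto(s,t)$ are the orbits, and this map is a submersion at biaxial matrices. So at a ground state, $t=\ell(s)$ and $s$ is a local minimum of $P$. A cubic has at most one local minimum, and $P''>0$ there. This proves the first assertion. The others follow from Taylor's formula, compactness and $a_6,a_6'>0$.
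\end{proof}

Regard $\Ss^3$ as the unit quaternions, and let $R(z)\in\mathrm{SO}(3)$ be the rotation $y\mapsto zyz^{-1}$. With $\Lambda=\diag(\lda_1,\lda_2,\lda_3)$, the map
\[
p:\Ss^3\to\cN,\qquad p(z)=R(z)\Lambda R(z)^{\mathrm T},
\]
is the universal covering. Its deck group is $Q_8$, acting on the right. Thus $\pi_1(\cN)=Q_8$ and $\pi_2(\cN)=0$. A loop $\ga$ has a lift $\zeta:[0,2\pi]\to\Ss^3$ with $\zeta(2\pi)=\zeta(0)z$ for some $z\in Q_8$, and its class $[\ga]$ is the conjugacy class of $z$. The class does not depend on the orientation of $\ga$, since $z^{-1}$ is conjugate to $z$.

Let $\cE(z)$ be the infimum of $\frac12\int_0^{2\pi}|\ga'|^2$ over loops in the class of $z$. For a class $\sg$, define
\[
\cE^*(\sg):=\inf\{\cE(z_1)+\dots+\cE(z_k):k\geq1,\ z_1\cdots z_k\in\sg\}.
\]
The next lemma extends a computation in \cite[Section 4]{WZ24} to unequal eigenvalue gaps.

\begin{lem}
The values of $\cE^*$ are those in \eqref{table}.
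\end{lem}

\begin{proof}
The numbers in \eqref{table} define the word norm $\|\cdot\|$ on $Q_8$ in which $\pm\ii$ cost $\al$ and $\pm\jj$ cost $\beta$. The loops $p(e^{\theta\ii/4})$ and $p(e^{\theta\jj/4})$ have energies $\al$ and $\beta$. It therefore suffices to prove $\cE(z)\geq\|z\|$.

Write $\ga=p(\zeta)=\sum_m\lda_m\n_m\otimes\n_m$, where the $\n_m$ are the columns of $R(\zeta)$. Since $\lda_3$ is the middle eigenvalue, $(\lda_1-\lda_2)^2\geq(\lda_1-\lda_3)^2+(\lda_2-\lda_3)^2$. Hence
\[
\frac12|\ga'|^2=\sum_{l<m}(\lda_l-\lda_m)^2(\n_l'\cdot\n_m)^2\geq\frac2\pi\big(\al|\n_2'|^2+\beta|\n_1'|^2\big)\geq\frac{8\al}\pi|\zeta'|^2.
\]
A path $u$ joining antipodal points of a unit sphere has $\int_0^{2\pi}|u'|^2\geq\pi/2$. This applies to $\n_2$ if $z=\pm\ii$, to $\n_1$ if $z=\pm\jj$, to both if $z=\pm\kk$, and to $\zeta$ if $z=-1$.
\end{proof}

\subsection{Energy in two dimensional balls}
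For $\ga\in H^1(\pa B^2_r,\Ss_0)$, let $I_\va(\ga)$ be the minimum of $E_\va(\cdot,B^2_r)$ among maps with trace $\ga$.

\begin{thm}[{\cite[Sections 5--7]{MRS21}; see also \cite{C15}}]\label{MRS}
For each smooth loop $\ga:\pa B_1^2\to\cN$, the difference $I_\va(\ga)-\cE^*([\ga])\log(1/\va)$ is bounded for $0<\va\leq1$.
\end{thm}

We need estimates that are uniform in $\ga$. Part (1) of the next lemma is of a known type \cite{C17,WZ24}. In part (2), the loop need not be close to $\cN$.

\begin{lem}\label{disk}
Let $0<\va\leq r$ and $\ga\in H^1(\pa B_r^2,\Ss_0)$, and put $J=1+rE_\va(\ga,\pa B_r^2)$.
\begin{enumerate}
\item If $\dist(\ga,\cN)\leq\delta_0$, then $|I_\va(\ga)-\cE^*([\varrho\circ\ga])\log(r/\va)|\leq CJ$.
\item If $|\ga|\leq M$, then $I_\va(\ga)\leq C(M)(J+\log(r/\va))$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, let $r=1$. Say that two loops are joined at cost $a$ if they are the traces of a map on $\Ss^1\times[0,1]$ with $E_\va\leq a$. Their values of $I_\va$ then differ by at most $Ca$. To see this, shrink an optimal map to $B^2_{1/2}$ and put the joining map in the remaining annulus.

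First take $v\in H^1(\Ss^1,\cN)$. For each $z\in Q_8$, fix an imaginary quaternion $\xi_z$ with $e^{2\pi\xi_z}=z$. Lifting $v$, we can write $v(\theta)=p(w(\theta)e^{\theta\xi_z})$, where $w$ is a closed loop in $\Ss^3$ and $|w'|\leq C(1+|v'|)$. Set $Z(\theta,t)=(1-t)w(\theta)+t\in\R^4$. For $a\in\R^4$ with $|a|<1/2$, let $\Pi_a$ be the radial projection from $a$ onto $\Ss^3$. It fixes $\Ss^3$ and satisfies $|D\Pi_a(y)|\leq C/|y-a|$. The image of $Z$ is a compact null set, and $|y|^{-2}$ is locally integrable in $\R^4$. Averaging over $a$, we find $a$ outside this image with
\[
\int|\na(\Pi_a\circ Z)|^2\leq C\int|\na Z|^2.
\]
So $p(\Pi_a(Z)e^{\theta\xi_z})$ joins $v$ to $p(e^{\theta\xi_z})$ at cost $C(1+\int|v'|^2)$. Theorem \ref{MRS}, applied to these eight fixed loops, proves (1) for $v$.

Next, suppose that $|\ga|\leq M$ and that some $v\in H^1(\Ss^1,\cN)$ satisfies
\begin{equation}\label{near}
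\int_{\Ss^1}\big(|v'|^2+\va^{-2}|v-\ga|^2\big)\leq C(M)J.
\end{equation}
By Lemma \ref{potential}, linear interpolation joins $\ga$ to $v$ at cost $C(M)J$. The choice $v=\varrho\circ\ga$ proves (1).

For (2), put $d=\dist(\ga,\cN)$. If $d>\delta_0/2$ everywhere, then $J\geq c\va^{-2}$, and the extension $|x|\ga(x/|x|)$ has energy at most $C(M)J$. Otherwise, consider the components $I$ of $\{d>\delta_0/2\}$ on which $d$ reaches $\delta_0$. On each of them,
\[
\int_I|\ga'|^2\geq\frac c{|I|}\quad\text{and}\quad f_b(\ga)\geq c.
\]
In particular there are finitely many. Let $v=\varrho\circ\ga$ outside these arcs, and complete $v$ on each arc by a shortest geodesic of constant speed. Then $\int_I|v'|^2\leq C/|I|$ and $|v-\ga|\leq C(M)$ on $I$. So \eqref{near} holds, and (2) follows from the estimate for $v$.
\end{proof}

In three dimensions, cells can be filled without any topological condition. If $G$ is a bi-Lipschitz image of $B_h$ and $\PP\in H^1(\pa G,\Ss_0)$, the $0$-homogeneous extension of $\PP$ satisfies
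\begin{equation}\label{cone}
E_\va(\PP,G)\leq Ch\,E_\va(\PP,\pa G).
\end{equation}
Here $C$ depends only on the bi-Lipschitz constant, and $C=1$ if $G=B_h$.

\subsection{Some useful identities and the known structure theorem}
Local minimizers are weak solutions of
\begin{equation}\label{EL}
\va^2\Delta\Q=Df_b(\Q),
\end{equation}
where the gradient is taken in $\Ss_0$. For a smooth solution, the stress tensor $\TT_{ij}=e_\va(\Q)\delta_{ij}-\pa_i\Q:\pa_j\Q$ is divergence free, and $\tr\TT\geq e_\va(\Q)$. Hence, for a ball $B$ with outer normal $\nu$ and $X\in C^1(\ol B,\R^3)$,
\begin{equation}\label{stress}
\int_B\TT:\na X=\int_{\pa B}\Big[\Big(e^\top_\va(\Q)-\frac12|\pa_\nu\Q|^2\Big)X\cdot\nu-\pa_\nu\Q:\pa_{X^\top}\Q\Big].
\end{equation}
Here $e_\va^\top$ is the tangential energy density and $X^\top$ is the tangential part of $X$. The choice $X=x$ gives the usual monotonicity of $r^{-1}E_\va(\Q,B_r)$.

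By Lemma \ref{potential}, the following theorem applies to $f_b$. Under \eqref{WZ} it is contained in \cite[Theorems 1.4 and 1.5]{WZ24}. The description by segments rests on the work of Allard and Almgren \cite{AA76}.

\begin{thm}[{\cite[Theorem 1.2 and Remark 1.3]{CFW26a}}]\label{CFW}
Consider a smooth potential $f\geq0$ with $\liminf_{|y|\to\infty}f(y)>0$. Assume that its zero set $\cN$ is a compact connected manifold with finite fundamental group, and that $D^2f$ is positive definite on the normal spaces. Let $\Q_n$ be local minimizers in a bounded domain $\om\subset\R^3$ that satisfy \eqref{old}, with $\va_n\to0^+$ and $\mu_{\va_n}\rightharpoonup^*\mu_0$. Put $\cS=\om\cap\supp\mu_0$.
\begin{enumerate}
\item In $\om$, the measure $\mu_0$ is the weight of a stationary varifold. Locally it is a finite sum of constant multiples of $\HH^1$ restricted to segments.
\item The energies $E_n(\Q_n,\cdot)$ are bounded on compact subsets of $\om\setminus\cS$.
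\item A subsequence converges in $H^1_{\loc}(\om\setminus\cS)$ to a locally minimizing harmonic map $\Q_0$ into $\cN$. Outside a locally finite subset $\cS_{\pts}$ of $\om\setminus\cS$, the map $\Q_0$ is smooth and the convergence is locally uniform.
\end{enumerate}
\end{thm}

We regard $\cS$ as a locally finite graph, with constant density on each open edge. Stationarity means that at each point the outgoing directions, weighted by the densities, sum to zero. Removing $\cS_{\pts}$ does not change the fundamental group of $\om\setminus\cS$. So the class of $\Q_0$ on a small circle around an edge depends only on the edge.

\section{A priori estimates for local minimizers}

In this section we prove Theorem \ref{bound}.

\subsection{The uniform bound}

\begin{lem}\label{sup}
Every local minimizer $\Q$ is smooth, and $|\Q(x)|^2\leq M_0^2+C\va/\rho$ whenever $B_\rho(x)\subset\subset\om$.
\end{lem}

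\begin{proof}
Let $\Phi(\Q)=\phi(|\Q|)$, where $\phi$ is smooth and convex, vanishes on $[0,M_0]$, and has slope one near infinity. Since $Df_b(\Q)\in L^{6/5}_{\loc}$, we may test \eqref{EL} with $\psi D\Phi(\Q)$ for $0\leq\psi\in C_c^\infty(\om)$. By convexity and \eqref{coercive}, $\Phi(\Q)$ is weakly subharmonic. So $\Q$ is locally bounded, and hence smooth.

We now use a Keller-Osserman barrier. The function $u=|\Q|^2$ satisfies $\Delta u\geq c\va^{-2}u^3$ where $u\geq M_0^2$. Put
\[
b(y)=M_0^2+\frac{K\va\rho}{\rho^2-|y-x|^2},\qquad K^2=\frac8c.
\]
Then $\Delta b\leq8K\va\rho^3(\rho^2-|y-x|^2)^{-3}\leq c\va^{-2}b^3$ in $B_\rho(x)$, and $b\to\infty$ at the boundary. Thus $u-b$ has no positive maximum, and $u(x)\leq b(x)$.
\end{proof}

\subsection{The logarithmic energy bound}

\begin{lem}\label{caccioppoli}
Let $\Q$ be a local minimizer with $|\Q|\leq M$ in $B_{6\rho}(x)\subset\subset\om$. For every $\va>0$ and every $h=1/k$ with $k\in\Z_+$,
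\[
E_\va(\Q,B_\rho(x))\leq ChE_\va(\Q,B_{6\rho}(x))+Ch^{-2}\rho\log\Big(2+\frac\rho\va\Big),
\]
where $C$ depends only on $f_b$ and $M$.
\end{lem}

\begin{proof}
We may assume $x=0$ and $\rho=1$. If $\va>h$, then $|\Delta\Q|+\va^{-2}f_b(\Q)\leq Ch^{-2}$, and the Caccioppoli inequality gives $E_\va(\Q,B_1)\leq Ch^{-2}$. Assume from now on that $\va\leq h$.

For $a\in[0,h)^3$ and $m\in\{k+1,\dots,2k\}$, consider the grid with vertices $a+h\Z^3$ and the cubes
\[
G=a+[-mh,mh]^3,\qquad G'=a+[-(m-1)h,(m-1)h]^3.
\]
Then $B_1\subset G\subset B_6$. Let $\Sigma_1$ be the union of the grid edges in $\pa G$, and let $\Sigma_0$ be the set of grid vertices in $\pa G$. Averaging over $a$ and $m$, we can arrange that
\begin{equation}\label{grid}
E_\va(\Q,\pa G)+hE_\va(\Q,\Sigma_1)+\frac{h^2}{\va^2}\sum_{z\in\Sigma_0}f_b(\Q(z))\leq CE_\va(\Q,B_6).
\end{equation}

Set $\V=\Q$ on $\pa G$ and outside $G$, and $\V=\Lambda$ on $G'$. The layer between $\pa G$ and $\pa G'$ has at most $Ch^{-2}$ cells, which we fill in order of dimension.

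Each remaining edge joins some $z\in\Sigma_0$ to $\pa G'$. On its first half, let $\V$ run linearly from $\Q(z)$ to a nearest point of $\cN$. On its second half, let $\V$ follow a shortest geodesic to $\Lambda$. By Lemma \ref{potential}, the energy of this edge is at most $Ch^{-1}+Ch\va^{-2}f_b(\Q(z))$.

On each remaining face $F$, Lemma \ref{disk}(2) gives an extension with
\[
E_\va(\V,F)\leq ChE_\va(\V,\pa F)+C\log(2+1/\va).
\]
Finally, we fill the small cubes using \eqref{cone}. Summing over the cells and using \eqref{grid}, we get
\[
E_\va(\V,G)\leq Ch\big(E_\va(\Q,B_6)+h^{-2}\log(2+1/\va)\big).
\]
By minimality, $E_\va(\Q,B_1)\leq E_\va(\Q,G)\leq E_\va(\V,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Lemma \ref{sup} gives $|\Q|\leq C$ on $\ol{B_{3r/2}(x_0)}$. Since $\Q$ is smooth there,
\[
\Theta:=\sup\{\rho^{-1}E_\va(\Q,B_\rho(y)):B_{2\rho}(y)\subset B_{3r/2}(x_0)\}
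\]
is finite. Cover such a ball $B_\rho(y)$ by an absolute number of balls $B_{\rho/12}(z)$ with $z\in B_\rho(y)$. Each $B_{\rho/2}(z)$ is one of the balls in the supremum. Lemma \ref{caccioppoli} therefore gives
\[
\Theta\leq Ch\Theta+Ch^{-2}\log(2+r/\va).
\]
Fix $h$ with $Ch\leq1/2$. Then $\Theta\leq C\log(2+r/\va)$, and we conclude by covering $B_r(x_0)$ with balls of radius $r/4$ centered in it.
\end{proof}

\section{Some technical lemmas}

\subsection{Colored segments}
We use two colors, $1$ and $2$, with weights $\al$ and $\beta$. The colors are kept distinct even if $\al=\beta$. To each non-trivial class we assign \emph{strands} as follows:
\begin{itemize}
\item $\rH_1$ has one strand of color $1$, and $\rH_2$ has one strand of color $2$;
\item $\rH_3$ has one strand of each color;
\item $\rH_4$ has two strands of color $1$.
\end{itemize}
The strands of $\sg$ have total weight $\cE^*(\sg)$. Their numbers modulo $2$ give the image of $\sg$ in the abelianization $Q_8/\{\pm1\}=\Z_2\times\Z_2$.

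\begin{defn}
A \emph{configuration} $\cC$ is a non-empty list of colored unit vectors $u_1,\dots,u_N$, not necessarily distinct, in which each color occurs an even number of times. We write $w_l$ for the weight of $u_l$, and $W(\cC)=\sum_lw_l$.

A \emph{filling} of $\cC$ is a finite list of colored segments in $\ol{B_1}$, possibly overlapping or degenerate, with two properties.
\begin{enumerate}
\item Their union is connected and contains every $u_l$.
\item For each color, the formal sum of the endpoints of the segments of that color equals, modulo $2$, the formal sum of the $u_l$ of that color.
\end{enumerate}
We denote by $m(\cC)$ the infimum of the weighted lengths of all fillings.
\end{defn}

The radii $[0,u_l]$ form a filling, so $m(\cC)\leq W(\cC)$. The next lemma is the core of the classification.

\begin{lem}\label{four}
\begin{enumerate}
\item If $m(\cC)=W(\cC)$, then $\sum_lw_lu_l=0$ and $N\leq4$. Moreover, $w_a|u_a+u_b|\leq2\al$ for any two indices $a\neq b$ of the same color.
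\item For each $N_0$ there is $\eta=\eta(N_0,\al,\beta)>0$ such that $m(\cC)\leq W(\cC)-\eta$ whenever $6\leq N\leq N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $m(\cC)=W(\cC)$. For small $y$ we have $|y-u_l|=1-y\cdot u_l+O(|y|^2)$. Testing with the filling $\{[y,u_l]\}_l$ gives $\sum_lw_lu_l=0$.

Let $a\neq b$ have the same color, and put $F=w_a(u_a+u_b)$. Replace their radii by $[y,u_a]$ and $[y,u_b]$. This changes the weighted length by $-F\cdot y+O(|y|^2)$. We can restore connectedness in two ways.

The first is to add two copies of $[0,y]$ of color $1$. This costs $2\al|y|$, so $|F|\leq2\al$.

The second is to choose $l\notin\{a,b\}$ and replace $[0,u_l]$ by $[0,y]$ and $[y,u_l]$, both in the color of $u_l$. The total change is then
\[
w_l|y|-(F+w_lu_l)\cdot y+O(|y|^2).
\]
Hence $|F+w_lu_l|\leq w_l$, that is,
\[
|F|^2+2w_lF\cdot u_l\leq0.
\]
Sum this over $l\notin\{a,b\}$. Since $\sum_{l\notin\{a,b\}}w_lu_l=-F$, we obtain
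\[
(N-4)|F|^2\leq0.
\]
If $N\geq6$, any two vectors of the same color are therefore opposite. This is impossible, because some color occurs at least three times. This proves (1).

For $N\geq6$, the argument shows that one of the fillings just described has weighted length less than $W(\cC)$. With $y$ and the indices fixed, this length is continuous in $(u_1,\dots,u_N)$. So (2) follows from the compactness of $(\Ss^2)^N$.
\end{proof}

Lower bounds for four strands come from the following lemma.

\begin{lem}\label{euler}
Let $G$ be a finite connected multigraph with colored edges. Let $A_1,\dots,A_4$ be colored vertices, not necessarily distinct, such that $A_1,A_2$ have the same color and $A_3,A_4$ have the same color. Assume that, for each color, the boundary modulo $2$ of the edges of that color is the sum of the $A_l$ of that color.

Then, after a relabeling that preserves colors, there are vertices $x,y$ and six edge-disjoint paths, possibly trivial, as follows. Two join $x$ to $A_1$ and $A_2$, and two join $y$ to $A_3$ and $A_4$; each of these four has the color of its $A_l$. The last two join $x$ to $y$.
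\end{lem}

\begin{proof}
Attach to each $A_l$ a new edge of its color, ending at a new vertex. In each color, only the new vertices have odd degree. A trail of one color that starts at a new vertex, and is prolonged as far as possible, ends at another new vertex. Remove this trail and repeat.

After relabeling, we obtain edge-disjoint trails $\Gamma$ from $A_1$ to $A_2$ and $\Gamma'$ from $A_3$ to $A_4$ in $G$, with the required colors. Deleting their edges leaves a multigraph $G'$ in which all degrees are even.

Take a shortest path in $G$ from the vertices of $\Gamma$ to those of $\Gamma'$, and call its ends $x$ and $y$. It lies in $G'$. If $x\neq y$, an Euler circuit of its component in $G'$ splits into two edge-disjoint trails from $x$ to $y$. Now cut $\Gamma$ at $x$ and $\Gamma'$ at $y$, and shorten all six trails to paths.
\end{proof}

\subsection{Extension theory}
Let $v_1,\dots,v_q\in\Ss^2$ be distinct, with $q\geq1$. Let $g\in C^\infty(\Ss^2\setminus\{v_1,\dots,v_q\},\cN)$ have a non-trivial class $\sg_l$ around each $v_l$. List $v_l$ once for each strand of $\sg_l$. The small circles around the $v_l$ sum to zero in the homology of the punctured sphere, so each color occurs an even number of times. We denote this configuration by $\cC(g)$.

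A \emph{competitor} for $g$ is a finite graph $K\subset\ol{B_1}$ with straight edges, together with a map $\U\in C^\infty(\ol{B_1}\setminus K,\cN)$. We require that, near $\Ss^2$, the graph consists of radial segments ending at the $v_l$, and $\U(x)=g(x/|x|)$. Its mass is
\[
\MM(K,\U)=\sum_e\cE^*(\sg_e)\HH^1(e),
\]
where $\sg_e$ is the class of $\U$ around the edge $e$.

\begin{lem}\label{extension}
The infimum of $\MM(K,\U)$ over all competitors for $g$ is at most $m(\cC(g))$.
\end{lem}

\begin{proof}
Take a filling of weighted length $\ell$, and let $0<t<1$. Shrink the filling by the factor $t$, and add the colored segments $[tu_l,u_l]$. The union is a connected finite graph $K$. Fix $t'\in(t,1)$, and put
\[
X=\ol{B_{t'}}\setminus K,\qquad Y=\pa B_{t'}\setminus K.
\]
We identify $g$ with the map $g(x/|x|)$ on $Y$, and we extend it to $X$.

The segments of each color form a chain modulo $2$ with boundary on $\Ss^2$. Close it up to a cycle by arcs outside the unit ball. The linking numbers modulo $2$ with these two cycles define a homomorphism
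\[
\varphi:\pi_1(X)\to\Z_2\times\Z_2=Q_8/\{\pm1\}.
\]
On $\pi_1(Y)$ it equals the reduction of $g_*$, because the two agree on the circles around the punctures.

We claim that $\varphi$ lifts to a homomorphism into $Q_8$ that extends $g_*$. Apply Lefschetz duality to the complement of a regular neighborhood of $K$, and then excision. Since $K$ is connected, this gives
\begin{equation}\label{duality}
H^2(X,Y;\Z_2)\cong H_1(\ol{B_{t'}},K\cap\ol{B_{t'}};\Z_2)\cong\widetilde H_0(K;\Z_2)=0.
\end{equation}
Triangulate $(X,Y)$, and extend a maximal tree of $Y$ to one of $X$. Then $g_*$ labels the oriented edges of $Y$ by elements of $Q_8$, and $\varphi$ labels those of $X$ compatibly by elements of $Q_8/\{\pm1\}$. In both cases the product around every triangle is trivial. Lift the labels outside $Y$ to $Q_8$ in any way. The products around triangles now form a $\{\pm1\}$-valued $2$-cocycle that is trivial on $Y$. By \eqref{duality}, it can be made trivial by changing signs on edges outside $Y$. The new labels define the required lift.

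Consequently $g$ extends over the $2$-skeleton of $X$, inducing this lift. It extends over the $3$-simplices because $\pi_2(\cN)=0$. Continue it by $g(x/|x|)$ for $|x|\geq t'$, and smooth it without changing it near $\Ss^2$. This gives a competitor $(K,\U)$.

Suppose that an edge $e$ of $K$ is covered by $k_1$ segments of color $1$ and $k_2$ of color $2$. Then $\sg_e$ has image $(k_1,k_2)$ in $\Z_2\times\Z_2$, and \eqref{table} gives $\cE^*(\sg_e)\leq k_1\al+k_2\beta$. When both numbers are even, this holds because $\cE^*(\sg_e)\leq2\al$ and $k_1+k_2\geq2$. Thus $\MM(K,\U)\leq t\ell+(1-t)W(\cC(g))$. Let $t\to1$.
\end{proof}

\section{Structure of the line defects}

Let $\Q_n$ be as in Theorem \ref{main}. By Theorem \ref{bound}, the bounds \eqref{old} hold for large $n$ on every ball compactly contained in $\om$. Theorem \ref{CFW} and a diagonal argument give $\mu_0$, $\cS$, $\Q_0$ and $\cS_{\pts}$ in all of $\om$. This proves property (1).

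\subsection{Comparison with connected networks}
Fix $x\in\om$. Call a radius $r<\dist(x,\pa\om)$ \emph{good} if the following conditions hold.
\begin{itemize}
\item The sphere $\pa B_r(x)$ avoids $\cS_{\pts}$ and the vertices of $\cS$, and it is transversal to the edges.
\item Along a subsequence, $E_n(\Q_n,\pa B_r(x))=O(L_n)$, and $E_n(\Q_n,\Sigma)=o(L_n)$ for every compact $\Sigma\subset\pa B_r(x)\setminus\cS$.
\end{itemize}
Almost every radius is good. Indeed, Fubini's theorem and a diagonal argument give the $o(L_n)$ bounds for almost every $r$ along one subsequence. Fatou's lemma then gives the $O(L_n)$ bound along a further one.

\begin{prop}\label{comparison}
Let $r$ be a good radius such that $\pa B_r(x)$ meets $\cS$, and let $g(y)=\Q_0(x+ry)$ for $y\in\Ss^2$. Then $\mu_0(B_r(x))\leq r\,\MM(K,\U)$ for every competitor $(K,\U)$ for $g$.
\end{prop}

In this proposition the punctures $v_l$ are all the points of $\Ss^2$ with $x+rv_l\in\cS$, and their classes are allowed to be trivial.

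\begin{proof}
By scaling, let $x=0$ and $r=1$. Work along the subsequence in the definition of a good radius, and fix a small $\delta>0$. In this proof $C$ is independent of $\delta$ and $n$. The terms $O(1)$ and $o(L_n)$ refer to $n\to\infty$ with $\delta$ fixed.

\step{1}{Filling the cores.}
Extend $K$ and $\U$ radially to $B_2$, with no vertex on $\Ss^2$. For small $\delta$, the closed balls of radius $\delta$ around the vertices in $B_1$ are disjoint, lie in $B_1$, and meet only the adjacent edges. Shorten each edge $e$ by $\delta/2$ at both ends, and let $T_e$ be the solid cylinder of radius $\eta$ around what remains. Take $\eta<\delta/4$ so small that the cylinders are disjoint, and each avoids the other edges and the balls around the other vertices.

Use cylindrical coordinates $(s,\theta,z)$ in $T_e$, with $z=0$ at the midpoint. By Lemma \ref{disk}(1), the loop $\U(\eta,\cdot,0)$ has an extension $\PP_n$ to the cross-section with energy at most $\cE^*(\sg_e)L_n+O(1)$. In $T_e$, define
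\[
\V_n(s,\theta,z)=\begin{cases}\PP_n(2s,\theta),&s\leq\eta/2,\\ \U(\eta,\theta,(2s/\eta-1)z),&\eta/2\leq s\leq\eta.\end{cases}
\]
Outside the cylinders, let $\V_n=\U$.

The spheres of radius $\delta$ around the vertices, and also $\Ss^2$, cut the cylinders in graphs of slope at most one over the cross-sections. So $\V_n$ has energy at most $CL_n+O(1)$ on each of these spheres. Inside the balls of radius $\delta$, which contain the ends of the cylinders, redefine $\V_n$ by homogeneous extension. By \eqref{cone},
\[
E_n(\V_n,B_1)\leq(\MM(K,\U)+C\delta)L_n+O(1).
\]
Also, $\V_n=g$ on $\Ss^2\setminus\bigcup_lB_\delta(v_l)$.

\step{2}{Matching the boundary values.}
By Fubini's theorem, choose $\delta_n\in(\delta,2\delta)$ such that $\Q_n$ has energy $o(L_n)$ on the circles $\Ss^2\cap\pa B_{\delta_n}(v_l)$. On $\Sigma_n=\Ss^2\setminus\bigcup_lB_{\delta_n}(v_l)$ we have $\sup|\Q_n-g|\to0$. For $y\in\Sigma_n$ and $0\leq t\leq1$, set
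\[
\V_n((1+t\delta)y)=\varrho\big((1-t)g(y)+t\varrho(\Q_n(y))\big)+t\big(\Q_n(y)-\varrho(\Q_n(y))\big).
\]
This equals $g(y)$ at $t=0$ and $\Q_n(y)$ at $t=1$. Its distance from $\cN$ is at most $\dist(\Q_n(y),\cN)$. So its energy density is at most $Ce_{\va_n}^\top(\Q_n)(y)+O(1)$. Its energy is therefore $o(L_n)$, both in this region and on the lateral surfaces over $\pa\Sigma_n$.

The rest of the shell $B_{1+\delta}\setminus B_1$ consists of $q$ cells, each uniformly bi-Lipschitz to $B_\delta$. On their outer faces, put $\V_n((1+\delta)y)=\Q_n(y)$. The energy on the boundary of each cell is at most $CL_n+o(L_n)$. By \eqref{cone}, we can fill the cells with energy at most $C\delta L_n+o(L_n)$.

The map $\V_n((1+\delta)\,\cdot)$ agrees with $\Q_n$ on $\Ss^2$, and this rescaling does not increase the energy. Minimality gives $\mu_0(B_1)\leq\MM(K,\U)+C\delta$. Let $\delta\to0$.
\end{proof}

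\begin{proof}[Proof of (2) in Theorem \ref{main}]
Let an edge have density $\Theta>0$ and class $\sg$. Take a small good radius around an interior point of the edge. Apply Proposition \ref{comparison} with $K$ the union of the two radii and $\U(y)=g(y/|y|)$. This gives $\Theta\leq\cE^*(\sg)$.

For the converse, take a thin cylinder around a compact piece of the edge. We choose its radius so that the lateral surface avoids $\cS_{\pts}$ and, along a subsequence, carries energy $o(L_n)$. On that surface $\Q_n\to\Q_0$ uniformly. Apply Lemma \ref{disk}(1) to each cross-section and integrate along the axis. This gives $\Theta\geq\cE^*(\sg)$. Finally, $\sg\neq\rH_0$ because $\Theta>0$.
\end{proof}

From now on we view each edge of $\cS$ as the union of the strands of its class. Let $\cC_r$ be the configuration of the strands that cross a good sphere $\pa B_r(x)$ meeting $\cS$. Lemma \ref{extension} and Proposition \ref{comparison} give
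\begin{equation}\label{key}
\mu_0(B_r(x))\leq r\,m(\cC_r).
\end{equation}

\subsection{Classification of junctions}

\begin{proof}[Proof of (4) in Theorem \ref{main}]
Let $x\in\cS$, and take a good radius $r$ so small that $\cS\cap B_r(x)$ is a cone. Then $\mu_0(B_r(x))=rW(\cC_r)$, so \eqref{key} forces $m(\cC_r)=W(\cC_r)$. By Lemma \ref{four}(1), there are two or four strands at $x$. They are balanced, and each color occurs an even number of times.

Two strands give (J0). Four strands on four different edges give (J1), (J2) or (J3), and the inequality in (J3) is part of Lemma \ref{four}(1). It remains to treat four strands when some edge, with direction $v$, carries two of them. Let $u,u'$ be the directions of the other two.

If this edge has class $\rH_3$, the other two strands have different colors, and $(\al+\beta)v+\al u+\beta u'=0$. Hence $u=u'=-v$, which is (J0).

If it has class $\rH_4$, the other two strands have the same color. For color $1$ we get $2v+u+u'=0$, which is (J0) again. For color $2$ they lie on different edges, since no class has two strands of color $2$. This is (J4).
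\end{proof}

\subsection{Further results on the singular set}

\begin{lem}\label{hull}
Let $B\subset\om$ be an open ball, and suppose that $\ol{\cS\cap B}$ meets $\pa B$ in a finite set. Then every connected component $Z$ of $\ol{\cS\cap B}$ lies in $\conv(Z\cap\pa B)$ and contains at least two points of $\pa B$.
\end{lem}

\begin{proof}
Let $\xi$ be a unit vector that is not orthogonal to any edge. Such vectors are dense. By stationarity, at each point of $Z\cap B$ there is an outgoing edge along which $y\cdot\xi$ increases. So the maximum of $y\cdot\xi$ on $Z$ is attained on $\pa B$, which proves the inclusion.

In particular there are finitely many components. Each is then relatively open, so it meets $B$. It cannot be a single point of $\pa B$.
\end{proof}

\begin{proof}[Proof of (3) in Theorem \ref{main}]
Put $\phi(\rho)=\mu_0(B_\rho(x))$. This function is locally absolutely continuous, and Theorem \ref{bound} gives $\phi(\rho)\leq C_0\rho$ for $\rho\leq r/2$.

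Suppose that at least six strands cross the sphere of a good radius $\rho\leq r/2$. Since $\phi'(\rho)\geq W(\cC_\rho)$, we have
\[
\rho\Big(\frac{\phi(\rho)}\rho\Big)'\geq W(\cC_\rho)-\frac{\phi(\rho)}\rho\geq\eta_0,
\]
where $\eta_0\in(0,1]$ depends only on $f_b$. The last inequality is clear if $W(\cC_\rho)\geq C_0+1$. Otherwise there are at most $(C_0+1)/\al$ strands, and it follows from \eqref{key} and Lemma \ref{four}(2).

Choose $c_0$ with $\eta_0\log(1/(2c_0))>C_0$. Integrating, we see that the displayed inequality cannot hold for almost every $\rho\in(c_0r,r/2)$. So for some good $\rho$ in this interval, at most four strands cross the sphere. Rescale $B_\rho(x)$ to $B_1$.

If fewer than four strands cross, or if $\ol{\cS\cap B_1}$ is disconnected, Lemma \ref{hull} shows that this set consists of at most two chords. Otherwise, apply Lemma \ref{euler} to the multigraph of strands in $\ol{B_1}$. Its parity hypothesis holds at interior vertices by property (4). Let $x',y'$ be the resulting vertices. Every strand has weight at least $\al$, so
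\[
\mu_0(B_1)\geq\sum_{l=1}^2w_l|x'-u_l|+\sum_{l=3}^4w_l|y'-u_l|+2\al|x'-y'|.
\]
The right side is the weighted length of a filling, in which $[x',y']$ appears twice with color $1$. By \eqref{key}, equality holds. Hence the six paths are straight and exhaust the edges of $\cS\cap\ol{B_1}$. Two of them coincide, so at most five segments remain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entire}]
Let $D$ be the finite set consisting of $0$ and the numbers $\sum_l\cE^*(\sg_l)$ for all admissible stars. Put $\psi(R)=E_1(\Q,B_R)/(R\log R)$ for $R\geq2$. This function is continuous, it is bounded by Theorem \ref{bound}, and $\psi(R)\log R$ is non-decreasing. We must show that $\psi$ converges to a point of $D$.

Suppose not. We claim that there are an interval $[c_1,c_2]\subset(0,\infty)\setminus D$ and radii $R_n\to\infty$, $R_n'/R_n\to\infty$, such that $c_1\leq\psi\leq c_2$ on $[R_n,R_n']$. This is clear if $\psi$ converges. Otherwise, choose such an interval with $\liminf\psi<c_1<c_2<\limsup\psi$, and take intervals on which $\psi$ passes from $c_2$ down to $c_1$ without leaving $[c_1,c_2]$. Monotonicity gives $c_1\log R_n'\geq c_2\log R_n$, which proves the claim.

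Apply Theorem \ref{main} to $\Q(x/\va_n)$ with $\va_n=(R_nR_n')^{-1/2}$. We get $\mu_0(B_r)/r\in[c_1,c_2]$ for every $r>0$. For small $r$, however, property (4) gives $\mu_0(B_r)/r\in D$. This is a contradiction.
\end{proof}

\section{Examples: global minimizers with a prescribed junction}

We now prove Theorem \ref{realize}. Steps 2 and 3 below parallel results of \cite{BVV,CFW26b}. Our boundary data are not of the form required there, so we give direct proofs.

\begin{proof}[Proof of Theorem \ref{realize}]
Fix an admissible star. Put $W=\sum_l\cE^*(\sg_l)$ and $P=\conv\{v_1,\dots,v_q\}$. The balance condition gives $0\in P$.

\step{1}{The boundary data.}
The group $\pi_1(\Ss^2\setminus\{v_1,\dots,v_q\})$ is generated by loops $\ga_l$ around the $v_l$, with the single relation $\ga_1\cdots\ga_q=1$. Define a homomorphism into $Q_8$ by sending the generators to
\[
(z,z^{-1})\ \text{with }z\in\sg_1,\qquad(\ii,\ii,\ii,\ii),\qquad(\ii,\ii,\jj,\jj),\qquad(\jj,\jj,\jj,\jj),\qquad(-1,\jj,\jj)
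\]
in the cases (J0), \dots, (J4) respectively. In case (J2), if $[v_1,v_2]$ and $[v_3,v_4]$ are disjoint, we first fix a plane that strictly separates them. We then choose the generators so that this plane cuts $\Ss^2$ in a circle freely homotopic to $\ga_1\ga_2$.

The punctured sphere retracts onto a bouquet of circles. So the homomorphism is induced by a smooth map $g$ into $\cN$, which we take to depend only on the angle near each $v_l$. Since $\ii^2=\jj^2=-1$, the map $g$ has the following property.
\begin{enumerate}
\item[($*$)] Suppose that $q=4$ and that the $v_l$ are paired by two disjoint chords, each joining points of the same class. Then some plane strictly separating the chords cuts $\Ss^2$ in a circle on which $g$ has class $\rH_4$.
\end{enumerate}
In the cases (J1) and (J3) any separating plane works, because the image of the homomorphism is abelian.

Let $L=\log(1/\va)$ be large. Near $v_l$, use stereographic coordinates whose conformal factor is at most one. In the disk of radius $1/L$, replace $g$ by an optimal extension as in Lemma \ref{disk}(1). The energy of $g$ outside these disks is $O(\log L)$. After smoothing, we obtain $g_\va\in C^\infty(\Ss^2,\Ss_0)$ that equals $g$ outside the disks of radius $2/L$ and satisfies
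\begin{equation}\label{data}
E_\va(g_\va,\Ss^2)\leq(W+o(1))L.
\end{equation}

Let $\Q_\va$ be a global minimizer with trace $g_\va$. It is bounded, by radial truncation and \eqref{coercive}, and hence smooth on $\ol{B_1}$. By \eqref{cone} and \eqref{data}, its energy is at most $(W+o(1))L$. Given any sequence $\va_n\to0^+$, pass to a subsequence for which Theorem \ref{main} holds in $B_1$ and $\mu_{\va_n}\rightharpoonup^*\mu$ on $\ol{B_1}$. Then
\begin{equation}\label{upper}
\mu(\ol{B_1})\leq W.
\end{equation}
Write $\cS=B_1\cap\supp\mu$. It suffices to identify $\mu$ and the classes of the edges.

\step{2}{The measure $\mu$ is supported in $P$.}
Let $\TT_n$ be the stress tensor of $\Q_n$. Along a subsequence, $L_n^{-1}\TT_n\ud x\rightharpoonup^*\A\mu$ on $\ol{B_1}$, where $\A$ is bounded and symmetric with $\tr\A\geq1$. The identity \eqref{stress} with $X=x$, together with \eqref{data}, gives $\int_{\Ss^2}|\pa_\nu\Q_n|^2\leq CL_n$.

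Suppose that $X\cdot\nu\geq0$ on $\Ss^2$ and that $X|_{\Ss^2}$ vanishes near the $v_l$. The right side of \eqref{stress} is then at most $O(L_n^{1/2})$. Hence
\begin{equation}\label{outward}
\int_{\ol{B_1}}\A:\na X\ud\mu\leq0,
\end{equation}
with equality if $X=0$ on $\Ss^2$. We make four choices of $X$.

First, let $\xi$ be normal to an edge through a point $x_e$. Take $X=(\xi\cdot(x-x_e))Y$, where $Y$ is any smooth field supported near an interior point of the edge. This gives $\A\xi=0$ on the edge. So $\A=(\tr\A)\,\tau\otimes\tau$ holds $\mu$-a.e.\ in $B_1$, where $\tau$ is the unit tangent.

Second, take $X=\delta\chi((1-|x|)/\delta)Y$, where $Y$ is any smooth field, $\chi\in C_c^\infty(\R)$, $\chi(0)=0$ and $\chi'(0)=1$. Letting $\delta\to0$ gives $\A x=0$ for $\mu$-a.e.\ $x\in\Ss^2$.

Third, take $X=\phi(x)x$, where $\phi\geq0$ is smooth and vanishes near the $v_l$. For a non-increasing cutoff $\psi(|x|)$ with compact support in $B_1$, the equality case of \eqref{outward} for $\psi X$ gives
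\[
\int_{B_1}\psi\,\A:\na X\ud\mu=-\int_{B_1}\psi'\phi\,\frac{\A x\cdot x}{|x|}\ud\mu\geq0.
\]
Letting $\psi\uparrow1$, we see that the open ball contributes a non-negative amount to \eqref{outward}. On $\Ss^2$ the integrand is $\phi\tr\A\geq\phi$. Hence $\mu(\Ss^2\setminus\{v_1,\dots,v_q\})=0$.

Finally, let $\xi$ be a unit vector not orthogonal to any edge, and let $t>\max_lv_l\cdot\xi\geq0$. With $X=(x\cdot\xi-t)_+^2\,\xi$, the inequality \eqref{outward} becomes
\[
\int_{B_1}(x\cdot\xi-t)_+(\tr\A)(\tau\cdot\xi)^2\ud\mu\leq0.
\]
So $\mu(\{x\cdot\xi>t\})=0$. Since such $\xi$ are dense, $\supp\mu\subset P$.

\step{3}{The charges enter the ball.}
Fix $l$. For $t<1$ close to $1$, consider the disk $D_t=B_1\cap\{x\cdot v_l=t\}$. We claim that, for almost every such $t$, the map $\Q_0$ has class $\sg_l$ on a concentric circle in $D_t$ that encloses $P\cap D_t$.

Let $t$ range over a compact interval. Sufficiently thin closed annuli along the circles $\pa D_t$ sweep out a compact set disjoint from $P$. By Step 2, the energy in this set is $o(L_n)$. By Fubini's theorem, along a subsequence and for almost every $t$, we can choose such an annulus and a radial cut of it with the following properties. The energy of $\Q_n$ is $o(L_n)$ on the annulus, on its inner circle and on the cut, and the inner circle avoids $\cS_{\pts}$. On the outer circle, $\Q_n=g$ for large $n$.

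On each of these curves $\Gamma$, the function $d_n=\dist(\Q_n,\cN)$ satisfies
\[
\sup_\Gamma d_n^2\leq C_\Gamma\int_\Gamma\big(d_n^2+d_n|d_n'|\big)\leq C_\Gamma\va_nE_n(\Q_n,\Gamma)\to0.
\]
Parametrize the cut annulus by a disk, with bounded distortion. Lemma \ref{disk}(1) shows that $\varrho\circ\Q_n$ is null-homotopic on the boundary of this disk for large $n$. So its classes on the two circles agree. The uniform convergence to $\Q_0$ on the inner circle proves the claim.

We may also assume that $D_t$ avoids $\cS_{\pts}$ and the vertices of $\cS$. Passing to $Q_8/\{\pm1\}$, we find that in each color the number of strands crossing $D_t$ has the same parity as the number of strands of $\sg_l$. If only one edge crosses $D_t$, its class is $\sg_l$. Since $\sg_l\neq\rH_0$, at least one edge does cross. Letting $t\to1$ gives
\[
\supp\mu=\ol\cS=\cS\cup\{v_1,\dots,v_q\}.
\]

In case (J0), Lemma \ref{hull} now shows that $\ol\cS$ is the diameter $P$. Its class is $\sg_1$, its density is $\cE^*(\sg_1)$, and \eqref{upper} leaves no mass for the endpoints. This settles (J0), so we assume $q\geq3$ from now on.

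\step{4}{The set $\ol\cS$ is connected.}
Suppose not. By Lemma \ref{hull}, $q=4$ and $\ol\cS$ consists of two disjoint chords. The class is constant along a chord, so by Step 3 each chord joins points of the same class. Take the plane given by ($*$), and a thin closed slab around it that misses $\ol\cS$. On the boundary of every plane section of this slab, $\Q_n=g$ has class $\rH_4$ and bounded energy. By Lemma \ref{disk}(1) and Fubini's theorem, the $\mu$-measure of the slab is at least $2\al$ times its width. This contradicts $\supp\mu=\ol\cS$.

\step{5}{Identification of $\mu$.}
Let $u_1,\dots,u_4$ be the strands of the star, with weights $w_l$ and with those of color $1$ listed first. In case (J4), $u_1=u_2=v_1$. By Definition \ref{stars},
\begin{equation}\label{force}
F:=w_1(u_1+u_2)=-w_3(u_3+u_4)\quad\text{satisfies}\quad|F|\leq2\al.
\end{equation}
This remains true after any relabeling that preserves colors.

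Take $t$ as in Step 3 for all $l$, and collapse each set $\ol\cS\cap\{x\cdot v_l\geq t\}$ to one vertex. Outside the open caps, $P$ is a compact subset of $B_1$. So the strands form a finite multigraph. It is connected by Step 4, and it satisfies the parity hypothesis of Lemma \ref{euler} by Step 3 and Theorem \ref{main}(4).

We obtain two vertices and six edge-disjoint paths. Place the collapsed vertices at the points $v_l$. Wherever a path enters or leaves the $l$-th cap, join the crossing point to $v_l$ by a segment. This gives points $x_t,y_t\in\ol{B_1}$ and six polygonal curves: $\Gamma_1,\Gamma_2$ from $x_t$ to $u_1,u_2$; $\Gamma_3,\Gamma_4$ from $y_t$ to $u_3,u_4$; and $\Gamma_5,\Gamma_6$ from $x_t$ to $y_t$. Their arc-length measures satisfy
\begin{equation}\label{curves}
\sum_{l=1}^4w_l\|\Gamma_l\|+\al\big(\|\Gamma_5\|+\|\Gamma_6\|\big)\leq\mu+\mu_t',
\end{equation}
where $\mu_t'$ accounts for the added segments and has total mass tending to $0$ as $t\to1$.

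Along a sequence $t\to1$, the labeling is fixed, $x_t\to x$ and $y_t\to y$. We have $|z-u|\geq1-z\cdot u$ for every unit vector $u$. Together with \eqref{upper}, \eqref{curves} and \eqref{force}, this gives
\begin{align*}
W\geq\mu(\ol{B_1})&\geq\sum_{l=1}^2w_l|x-u_l|+\sum_{l=3}^4w_l|y-u_l|+2\al|x-y|\\
&\geq W-F\cdot(x-y)+2\al|x-y|\geq W.
\end{align*}
All these inequalities are therefore equalities. In particular, the length of each curve tends to the distance between its limiting endpoints. So its arc-length measure converges to that of the segment. Passing to the limit in \eqref{curves} and comparing total masses, we obtain
\begin{equation}\label{H}
\mu=\sum_{l=1}^2w_l\HH^1\llcorner[x,u_l]+\sum_{l=3}^4w_l\HH^1\llcorner[y,u_l]+2\al\HH^1\llcorner[x,y].
\end{equation}
The equalities also give
\[
x\in\R u_1\cap\R u_2,\qquad y\in\R u_3\cap\R u_4,\qquad F\cdot(x-y)=2\al|x-y|.
\]

Suppose first that the $u_l$ are distinct. If $F\neq0$, both pairs $u_1,u_2$ and $u_3,u_4$ are linearly independent, so $x=y=0$. If $F=0$, then $x=y\in\R u_1\cap\R u_3=\{0\}$. In the remaining case (J4), we have $F=2\al v_1\neq0$ and $u_3\neq\pm u_4$. Hence $y=0$ and $x\in[0,v_1]$.

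In every case, \eqref{H} reduces to $\mu=\sum_l\cE^*(\sg_l)\HH^1\llcorner[0,v_l]$. By Step 3, the class around $[0,v_l]$ is $\sg_l$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\end{document}
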